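\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\ve{\varepsilon}
\def\ker{\mathrm{Ker}\,}
\def\im{\mathrm{Im}\,}
\def\sess{\sigma_{\mathrm{ess}}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Standing waves and connecting orbits by linking]{Standing waves and connecting orbits for Schr\"odinger equations with Kato class potentials: a linking proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61, 35K58, 37L05, 58E05}
\keywords{Schr\"odinger equation, standing wave, connecting orbit, Landesman--Lazer conditions, local linking}

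\begin{document}

\begin{abstract}
We give a short common proof of the nonresonant and resonant criteria of \'Cwiszewski and Kokocki for nontrivial standing waves of Schr\"odinger equations with Kato class potentials, together with the parabolic orbits that connect them to zero. The proof rests on two time-independent inequalities for the derivative of the energy, one near zero and one near infinity, followed by a linking argument. It uses no Conley index, no Feynman--Kac formula, no $L^1$ or $L^\infty$ semigroup estimates and no measure of noncompactness. Two examples show that the corrections we make to the original statements are necessary.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns nonzero solutions of the equation
$$
-\Delta u+V(x)u-\lambda u=f(x,u),\quad x\in\R^N, \leqno{(E)_\lambda}
$$
with $\lambda\in\R$. When $f(x,u)=-g(x,u^2)u$, they are the profiles of the standing waves $\psi=e^{-i\lambda t}u$ of $i\psi_t=-\Delta\psi+V\psi+g(x,|\psi|^2)\psi$. The real potential $V$ is taken from the \emph{Kato class} $K_N$, which contains the many-particle Coulomb potentials. The only property of this class that we need is the form bound
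\begin{equation}\label{form-bound}
\int_{\R^N}|V|u^2\,dx\le \tfrac12\|\nabla u\|_{L^2}^2+C\|u\|_{L^2}^2,\quad u\in H^1(\R^N)
\end{equation}
(see \cite[Sec.~A.2]{Simon}). It allows one to define $-\Delta+V$ as a self-adjoint operator in $L^2(\R^N)$, bounded from below, with form domain $H^1(\R^N)$. The following hypotheses on $f:\R^N\times\R\to\R$ are in force throughout.
\begin{enumerate}
\item[$(f1)$] The function $f(\,\cdot\,,u)$ is measurable for each $u\in\R$, and $f(x,0)=0$ for a.e. $x$.
\item[$(f2)$] For some $l\in L^\infty(\R^N)$ we have $|f(x,u)-f(x,v)|\le l(x)|u-v|$ for a.e. $x$ and all $u,v\in\R$.
\item[$(f3)$] $\hat\varrho(l):=\lim_{R\to\infty}\esssup_{|x|\ge R}l(x)<\inf\sess(-\Delta+V)-\lambda$.
\end{enumerate}
Solutions of $(E)_\lambda$ are the equilibria of the parabolic equation
$$
u_t=\Delta u-V(x)u+\lambda u+f(x,u),\quad x\in\R^N. \leqno{(P)_\lambda}
$$
We write $d^-(V,\lambda)$ for the number of eigenvalues of $-\Delta+V$ below $\lambda$, counted with multiplicity. The first of the two criteria of \'Cwiszewski and Kokocki \cite{CK} deals with the nonresonant case.

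\begin{theorem}\label{th-nonres}
Assume $(f1)$\,--\,$(f3)$, and suppose that $\alpha,\omega\in L^\infty(\R^N)$ satisfy
$$
\lim_{u\to0}f(x,u)/u=\alpha(x)\quad\text{for a.e. }x\in\R^N, \leqno{(L_0)}
$$
$$
\lim_{|u|\to\infty}f(x,u)/u=\omega(x)\quad\text{for a.e. }x\in\R^N. \leqno{(L_\infty)}
$$
If $\lambda\notin\sigma(-\Delta+V-\alpha)\cup\sigma(-\Delta+V-\omega)$ and $d^-(V-\alpha,\lambda)\ne d^-(V-\omega,\lambda)$, then $(E)_\lambda$ has a nonzero solution $\bar u\in D(-\Delta+V)$, and $(P)_\lambda$ has a bounded solution $u:\R\to H^1(\R^N)$, with one of the following properties:
\begin{enumerate}
\item[$(a)$] $\bar u$ lies in the $\alpha$-limit set of $u$, and $u(t)\to0$ in $H^1(\R^N)$ as $t\to+\infty$;
\item[$(b)$] $\bar u$ lies in the $\omega$-limit set of $u$, and $u(t)\to0$ in $H^1(\R^N)$ as $t\to-\infty$.
\end{enumerate}
\end{theorem}

In the resonant case $\lambda$ is an eigenvalue of $-\Delta+V$ and, for some $m\in L^\infty(\R^N)$,
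\begin{equation}\label{bound-f}
|f(x,u)|\le m(x)\quad\text{for a.e. }x\in\R^N\text{ and all }u\in\R.
\end{equation}
Put $\hat f_\pm(x):=\limsup_{s\to\pm\infty}f(x,s)$ and $\check f_\pm(x):=\liminf_{s\to\pm\infty}f(x,s)$. The two \emph{Landesman--Lazer conditions} are
$$
\int_{\{\varphi>0\}}\check f_+\varphi\,dx+\int_{\{\varphi<0\}}\hat f_-\varphi\,dx>0\quad\text{for all }\varphi\in\ker(-\Delta+V-\lambda)\setminus\{0\}, \leqno{(LL)_+}
$$
$$
\int_{\{\varphi>0\}}\hat f_+\varphi\,dx+\int_{\{\varphi<0\}}\check f_-\varphi\,dx<0\quad\text{for all }\varphi\in\ker(-\Delta+V-\lambda)\setminus\{0\}. \leqno{(LL)_-}
$$

\begin{theorem}\label{th-res}
Assume $(f1)$\,--\,$(f3)$, \eqref{bound-f} and $(L_0)$. Let $\lambda$ be an eigenvalue of $-\Delta+V$ with $\lambda\notin\sigma(-\Delta+V-\alpha)$. The conclusion of Theorem~\ref{th-nonres} holds in each of the following cases:
\begin{enumerate}
\item[$(i)$] $(LL)_+$ is satisfied and $d^-(V-\alpha,\lambda)\ne d^-(V,\lambda)+\dim\ker(-\Delta+V-\lambda)$;
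\item[$(ii)$] $(LL)_-$ is satisfied and $d^-(V-\alpha,\lambda)\ne d^-(V,\lambda)$.
\end{enumerate}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{CK}. We have dropped the hypotheses on $\hat\varrho(|\alpha|)$ and $\hat\varrho(|\omega|)$ made there, which follow from $(f3)$ because $|\alpha|,|\omega|\le l$. We have also made three corrections, without which the statements are false.
\begin{enumerate}
\item In \cite{CK} the solution $\bar u$ is said to lie in $H^2(\R^N)$. Our statement gives this whenever $D(-\Delta+V)=H^2(\R^N)$, in particular for Kato--Rellich and many-particle Coulomb potentials \cite[Sec.~X.2]{RS}. For general $V\in K_N$ there may be no nonzero solution in $H^2(\R^N)$; see Example~\ref{ex-1}.
\item The hypothesis $\lambda\notin\sigma(-\Delta+V-\alpha)$ is missing from \cite[Th.~1.2]{CK}, although the proof there invokes the index formula for a nondegenerate zero solution. Example~\ref{ex-2} shows that it cannot be omitted.
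\item The limits $t\to+\infty$ and $t\to-\infty$ are interchanged in \cite[Th.~1.2]{CK}. This is a misprint, since it would force $\bar u=0$.
\end{enumerate}

Criteria that compare the indices at zero and at infinity go back to Amann and Zehnder \cite{AZ}. Connecting orbits were obtained by Rybakowski on bounded domains (see \cite{Ryb}), by Prizzi \cite{Prizzi} on $\R^N$ without resonance, and in \cite{CK0} for Kato--Rellich potentials, with $m\in L^2(\R^N)$ at resonance. All of these works use the Conley index, and so does \cite{CK}. To isolate the set of bounded orbits when $m$ is only bounded, the authors of \cite{CK} estimate projections of these orbits in $L^\infty$, $L^2$ and $H^1$, using Feynman--Kac bounds and the spectral theory of $-\Delta+V$ in $L^1$. They then verify admissibility of several families of semiflows with a measure of noncompactness, compute three indices by continuation, and apply Rybakowski's theorem on irreducible sets.

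Our argument treats both theorems at once and never deforms the equation. We test the derivative of the energy at $u$ against the reflection of $u$ that changes the sign of its unstable component. This gives the two inequalities of Proposition~\ref{prop-key}, which concern single functions rather than orbits. Resonance enters only there, through a pointwise estimate and Fatou's lemma. The inequality at infinity bounds the orbits of bounded energy and controls the homology of a low sublevel set. The inequality at zero provides a small sphere of negative energy and a small sphere of positive energy. If some orbits starting on the former keep their energy bounded, we obtain $(b)$. Otherwise linking produces long orbits ending on the latter, and we obtain $(a)$. Besides \eqref{form-bound} and textbook functional analysis, we quote only the well-posedness of Lipschitz semilinear parabolic equations and elementary singular homology.

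Several of the ingredients are classical. Testing against a reflection and computing the homology of low sublevel sets are standard in the Morse theory of asymptotically quadratic functionals; see Chang \cite{Chang} and Bartsch and Li \cite{BL}. The geometry at zero is the local linking of Li and Liu (see \cite{LW}), whose homological content was studied by Liu \cite{Liu} and Perera \cite{Perera}. Linking theorems for semiflows appear in \cite{LSS}. The limiting argument at resonance descends from Landesman and Lazer \cite{LL} and, in the form with Fatou's lemma and $\varphi\in L^1$, is also used in \cite{CK}. Conditions like $(f3)$ occur in the work of Stuart \cite{Stuart} and of Kryszewski and Szulkin \cite{KS} on bifurcation from infinity; the latter treats bounded nonlinearities at resonance for $V\in L^\infty(\R^N)$ by a finite-dimensional reduction.

Section~\ref{sec-op} collects two facts about the Schr\"odinger operator, and Section~\ref{sec-est} proves the two inequalities. In Section~\ref{sec-comp} we pass to the limit in sequences of orbits. The theorems are proved in Section~\ref{sec-main}. The Appendix fixes our conventions on homology and contains the two examples.

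\section{Spectral properties of the Schr\"odinger operator}\label{sec-op}
We abbreviate $H^1:=H^1(\R^N)$ and $L^p:=L^p(\R^N)$, and $C$ denotes constants that may change from line to line. We shall use the fact that a bounded sequence in $L^2$ which tends to zero a.e. tends to zero weakly. Let $A:=-\Delta+V-\lambda$ be the operator associated with the form
$$
a(u,v):=\int_{\R^N}\big(\nabla u\cdot\nabla v+(V-\lambda)uv\big)\,dx,\quad u,v\in H^1.
$$
By $(f3)$ we can fix numbers $0<\kappa<\gamma<\inf\sess(A)$ and a ball $B\subset\R^N$ such that $l\le\kappa$ a.e. outside $B$. The spectral projection $\Pi$ of $A$ for the interval $(-\infty,\gamma)$ has finite rank, and
\begin{equation}\label{gap}
a(w,w)\ge\gamma\|w\|_{L^2}^2-C\|\Pi w\|_{L^2}^2,\quad w\in H^1.
\end{equation}

\begin{lemma}\label{lem-garding}
There are $\delta>0$ and a bounded quadratic form $p\ge0$ on $L^2$ such that $p(w_n)\to0$ whenever $w_n\rightharpoonup0$ in $H^1$, and
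\begin{equation}\label{garding}
a(w,w)-\int_{\R^N}lw^2\,dx\ge\delta\|w\|_{H^1}^2-p(w),\quad w\in H^1.
\end{equation}
Moreover, $\sess(A-\beta)\subset[\delta,\infty)$ for every measurable $\beta$ with $|\beta|\le l$.
\end{lemma}
\begin{proof}
By \eqref{gap} and \eqref{form-bound}, the left-hand side of \eqref{garding} dominates both
$$
(\gamma-\kappa)\|w\|_{L^2}^2-C\big(\|\Pi w\|_{L^2}^2+\|w\|_{L^2(B)}^2\big)\qquad\text{and}\qquad\tfrac12\|w\|_{H^1}^2-C\|w\|_{L^2}^2.
$$
A convex combination with a small weight on the second bound gives \eqref{garding} with $p(w):=C(\|\Pi w\|_{L^2}^2+\|w\|_{L^2(B)}^2)$. This form has the required property by Rellich's theorem. If $\mu\in\sess(A-\beta)$, a Weyl sequence for $\mu$ is bounded in $H^1$ by \eqref{form-bound}, so it tends to zero weakly in $H^1$. Inserting it into \eqref{garding} gives $\mu\ge\delta$.
\end{proof}

The next lemma is well known. We include the proof by Agmon's method \cite{Agmon}.

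\begin{lemma}\label{lem-l1}
The space $\im\Pi$ is contained in $L^1$.
\end{lemma}
\begin{proof}
Let $A\psi=\mu\psi$ with $\mu<\gamma$. Choose $\ve>0$ with $\mu+\ve^2<\gamma$ and put $g_n(x):=e^{\ve\min\{|x|,n\}}$. Then
$$
a(g_n\psi,g_n\psi)=a(\psi,g_n^2\psi)+\|\psi\nabla g_n\|_{L^2}^2\le(\mu+\ve^2)\|g_n\psi\|_{L^2}^2,
$$
so \eqref{gap} gives $\|g_n\psi\|_{L^2}\le C\|\Pi(g_n\psi)\|_{L^2}$. If $\|g_n\psi\|_{L^2}\to\infty$, then $g_n\psi/\|g_n\psi\|_{L^2}$ tends to zero a.e., hence weakly in $L^2$. This contradicts the last inequality, because $\Pi$ has finite rank. By monotone convergence $e^{\ve|x|}\psi\in L^2$, and therefore $\psi\in L^1$.
\end{proof}

\section{Estimates for the energy at zero and at infinity}\label{sec-est}
In Sections \ref{sec-est}--\ref{sec-main} we assume the hypotheses of one of the two theorems. In the resonant case we put $\omega:=0$, so that $(L_\infty)$ holds there too. The energy
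$$
\E(u):=\tfrac12a(u,u)-\int_{\R^N}\int_0^{u(x)}f(x,s)\,ds\,dx
$$
is of class $C^1$ on $H^1$, with $\E'(u)v=a(u,v)-\int_{\R^N}f(x,u)v\,dx$. From \eqref{form-bound} and $|f(x,u)|\le l(x)|u|$ we get
\begin{equation}\label{e-bounds}
|\E(u)|\le C\|u\|_{H^1}^2\qquad\text{and}\qquad\E(u)\ge\tfrac14\|u\|_{H^1}^2-C\|u\|_{L^2}^2.
\end{equation}

Let $P_0$ and $P_\infty$ be the spectral projections of $A-\alpha$ and $A-\omega$ for the interval $(-\infty,0)$, with one exception: in case $(i)$ of Theorem~\ref{th-res} we define $P_\infty$ by the interval $(-\infty,0]$. By Lemma~\ref{lem-garding} their ranks $k_0$ and $k_\infty$ are finite. In every case the hypothesis on $d^-$ says exactly that
\begin{equation}\label{ranks}
k_0\ne k_\infty.
\end{equation}
The reflections $J_0:=I-2P_0$ and $J_\infty:=I-2P_\infty$ are isometries of $L^2$ and bounded operators on $H^1$.

\begin{proposition}\label{prop-key}
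There are $c>0$ and $0<r<R$ such that
\begin{align}
\E'(u)J_0u&\ge c\|u\|_{H^1}^2&&\text{if }\ \|u\|_{H^1}\le r,\label{key-0}\\
\E'(u)J_\infty u&\ge c\|u\|_{H^1}&&\text{if }\ \|u\|_{H^1}\ge R.\label{key-inf}
\end{align}
\end{proposition}

Both inequalities are derived from the following lemma.

\begin{lemma}\label{lem-blow}
Let $u_n\in H^1$ and $\rho_n:=\|u_n\|_{H^1}>0$. Suppose that either $\rho_n\to0$ and $(\beta,J)=(\alpha,J_0)$, or $\rho_n\to\infty$ and $(\beta,J)=(\omega,J_\infty)$. If $\limsup_{n\to\infty}\rho_n^{-2}\E'(u_n)Ju_n\le0$, then a subsequence of $u_n/\rho_n$ converges in $H^1$ and a.e. to some $\varphi\in\ker(A-\beta)\setminus\{0\}$.
\end{lemma}
\begin{proof}
Along a subsequence, $u_n/\rho_n=\varphi+w_n$, where $w_n\to0$ weakly in $H^1$ and a.e. Write $f(x,u_n)=\theta_nu_n$ with $|\theta_n|\le l$. By $(L_0)$ or $(L_\infty)$, we have $\theta_n\to\beta$ a.e. on $\{\varphi\ne0\}$. The symmetric forms $a_n(u,v):=a(u,v)-\int_{\R^N}\theta_nuv\,dx$ are uniformly bounded on $H^1$, and $Jw_n-w_n\to0$ in $H^1$ since $J-I$ has finite rank. Hence
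$$
\rho_n^{-2}\E'(u_n)Ju_n=a_n(\varphi,J\varphi)+a_n(w_n,\varphi+J\varphi)+a_n(w_n,w_n)+o(1).
$$
By dominated convergence and the spectral theorem, the first term tends to
$$
a(\varphi,J\varphi)-\int_{\R^N}\beta\varphi\,J\varphi\,dx=\big\||A-\beta|^{1/2}\varphi\big\|_{L^2}^2.
$$
The second term tends to zero, because $w_n\rightharpoonup0$ in $H^1$ and $\theta_nw_n\rightharpoonup0$ in $L^2$. The third is at least $\delta\|w_n\|_{H^1}^2-o(1)$ by Lemma~\ref{lem-garding}. It follows that $\varphi\in\ker(A-\beta)$ and $w_n\to0$ in $H^1$. In particular $\|\varphi\|_{H^1}=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
If \eqref{key-0} failed for $c=r=1/n$ and every $n$, Lemma~\ref{lem-blow} would give a nonzero element of $\ker(A-\alpha)$, contrary to the hypotheses.

Suppose that \eqref{key-inf} fails for all $c$ and $R$. Then there are $u_n$ such that
\begin{equation}\label{contra}
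\rho_n:=\|u_n\|_{H^1}\to\infty\qquad\text{and}\qquad\rho_n^{-1}\E'(u_n)J_\infty u_n\le1/n.
\end{equation}
By Lemma~\ref{lem-blow} we may assume that $u_n/\rho_n\to\varphi\in\ker(A-\omega)\setminus\{0\}$ in $H^1$ and a.e. In the nonresonant case this is already a contradiction.

Now let $\omega=0$ and let $(LL)_\pm$ hold, so that $J_\infty\varphi=\mp\varphi$. Put $y_n:=\Pi u_n$ and $z_n:=u_n-y_n$. Then $J_\infty z_n=z_n$ and $a(u_n,J_\infty u_n)=\||A|^{1/2}u_n\|_{L^2}^2\ge\gamma\|z_n\|_{L^2}^2$. Therefore
\begin{equation}\label{split}
\E'(u_n)J_\infty u_n\ge-\int_{\R^N}f(x,u_n)J_\infty y_n\,dx-\int_{\R^N}h_n\,dx,\qquad h_n:=\max\{f(x,u_n)z_n-\gamma z_n^2,\,0\}.
\end{equation}
We have $y_n/\rho_n\to\varphi$ and $J_\infty y_n/\rho_n\to\mp\varphi$ in the finite-dimensional space $\im\Pi$, and hence in $L^1$ by Lemma~\ref{lem-l1}. At almost every point where $h_n>0$,
$$
h_n\le\|m\|_{L^\infty}|z_n|\qquad\text{and}\qquad\gamma|z_n|\le|f(x,u_n)|\le\min\big\{\|m\|_{L^\infty},\ l|y_n|+l|z_n|\big\}.
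$$
Thus $h_n\le C$ on $B$, while outside $B$, where $l\le\kappa<\gamma$, we have $h_n\le C\min\{1,|y_n|\}$. Consequently, by dominated convergence,
$$
\rho_n^{-1}\int_{\R^N}h_n\,dx\le C\Big(\rho_n^{-1}|B|+\|\rho_n^{-1}y_n-\varphi\|_{L^1}+\int_{\R^N}\min\{\rho_n^{-1},|\varphi|\}\,dx\Big)\to0.
$$
Since $f$ is bounded, \eqref{split} now gives
$$
\liminf_{n\to\infty}\rho_n^{-1}\E'(u_n)J_\infty u_n\ge\liminf_{n\to\infty}\int_{\R^N}\pm f(x,u_n)\varphi\,dx.
$$
Here $|f(x,u_n)\varphi|\le m|\varphi|\in L^1$. Also, $u_n\to+\infty$ a.e. on $\{\varphi>0\}$ and $u_n\to-\infty$ a.e. on $\{\varphi<0\}$. By Fatou's lemma and $(LL)_\pm$ the right-hand side is positive, which contradicts \eqref{contra}.
\end{proof}

\section{Compactness properties of solutions with bounded energy}\label{sec-comp}
We read $(P)_\lambda$ as $\dot u=-Au+F(u)$, where $F(u):=f(\,\cdot\,,u)$ is globally Lipschitz on $L^2$. By the standard theory \cite[Sec.~3.3--3.5]{Henry}, this equation generates a global semiflow $(t,v)\mapsto\Phi_t(v)$, continuous from $[0,\infty)\times H^1$ to $H^1$. For $t>0$ its solutions take values in $D(A)$ and are continuously differentiable in $H^1$. They satisfy
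\begin{equation}\label{gradient}
\E'(u)v=-\langle\dot u,v\rangle_{L^2}\ \text{ for }v\in H^1,\qquad\frac{d}{dt}\E(u)=-\|\dot u\|_{L^2}^2.
\end{equation}
The Duhamel formula and Gronwall's inequality show that the maps $\Phi_t$, $0\le t\le1$, are uniformly Lipschitz in the $L^2$ norm. Using the formula again, with $\|e^{-tA}\|_{\mathcal L(L^2,H^1)}\le Ct^{-1/2}$ for $0<t\le1$, we get
\begin{equation}\label{smoothing}
\|\Phi_1(v)-\Phi_1(w)\|_{H^1}\le C\|v-w\|_{L^2},\quad v,w\in H^1.
\end{equation}
Since $J_0$ and $J_\infty$ are isometries of $L^2$, Proposition~\ref{prop-key} and \eqref{gradient} bound the speed of a solution from below:
\begin{equation}\label{speed}
\|\dot u\|_{L^2}\ge c\|u\|_{H^1}\ \text{ when }\|u\|_{H^1}\le r,\qquad\quad\|\dot u\|_{L^2}\ge c\ \text{ when }\|u\|_{H^1}\ge R.
\end{equation}

\begin{proposition}\label{prop-comp}
Let $u_n:[-n,n]\to H^1$ be solutions of $(P)_\lambda$ such that $\|u_n(0)\|_{H^1}\le M$ and $|\E(u_n(t))|\le M$ for all $n$ and $t$. Then a subsequence converges in $H^1$, at every $t\in\R$, to a bounded solution $u:\R\to H^1$.
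\end{proposition}
\begin{proof}
We may take $M\ge R$. By \eqref{gradient}, $\int_{-n}^n\|\dot u_n\|_{L^2}^2\,dt\le2M$. On any time interval where $\|u_n\|_{L^2}>M$, we have $\|\dot u_n\|_{L^2}\le c^{-1}\|\dot u_n\|_{L^2}^2$ by \eqref{speed}, so the corresponding arc has length at most $2M/c$ in $L^2$. As $\|u_n(0)\|_{L^2}\le M$, it follows that $\|u_n(t)\|_{L^2}\le M+2M/c$ for all $t$. By \eqref{e-bounds}, the $u_n$ are uniformly bounded in $H^1$.

Moreover, $\|u_n(t)-u_n(s)\|_{L^2}^2\le2M|t-s|$. A diagonal argument over rational times therefore yields a subsequence such that $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t\in\R$. For $w:=u_n-u_k$, condition $(f2)$ and \eqref{garding} give
$$
\frac12\frac{d}{dt}\|w\|_{L^2}^2\le-a(w,w)+\int_{\R^N}lw^2\,dx\le-\delta\|w\|_{L^2}^2+p(w).
$$
Hence, for fixed $t\in\R$ and $T>0$ and all large $n,k$,
$$
\|w(t)\|_{L^2}^2\le Ce^{-2\delta T}+2\int_{t-T}^tp(w(s))\,ds.
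$$
The integral tends to zero as $n,k\to\infty$, by Lemma~\ref{lem-garding} and dominated convergence. Since $T$ is arbitrary, $(u_n(t))$ is a Cauchy sequence in $L^2$ for every $t$, and then also in $H^1$ by \eqref{smoothing}. The limit $u$ is a solution because $\Phi$ is continuous.
\end{proof}

\begin{corollary}\label{cor-conn}
Suppose in addition that $\|u_n(0)\|_{H^1}=r$ for all $n$. If $\|u_n\|_{H^1}\le r$ on $[0,n]$ for all $n$, then the conclusion of Theorem~\ref{th-nonres} holds with property $(a)$. If $\|u_n\|_{H^1}\le r$ on $[-n,0]$ for all $n$, then it holds with property $(b)$.
\end{corollary}
\begin{proof}
Let $u$ be the limit from Proposition~\ref{prop-comp}. Its energy is bounded and monotone, so it has limits $e_\pm$ at $\pm\infty$. If $t_n\to\pm\infty$, the same proposition shows that a subsequence of $u(t_n+\,\cdot\,)$ converges to a solution of constant energy $e_\pm$. By \eqref{gradient} this solution is an equilibrium, that is, a solution of $(E)_\lambda$ in $D(A)$.

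By \eqref{key-0}, zero is the only equilibrium of norm at most $r$. In the first case, therefore, $u(t)\to0$ as $t\to+\infty$, and $e_+=0$. Since $\|u(0)\|_{H^1}=r$, the solution $u$ is not constant, so $e_->0$. Thus the $\alpha$-limit set of $u$ contains a nonzero equilibrium. The second case is symmetric.
\end{proof}

\section{Proofs of the main results}\label{sec-main}

\subsection{Sublevel sets and linking}
We use reduced singular homology, with the conventions recalled in the Appendix; they cover the cases $k_0=0$ and $k_\infty=0$. The kernels of $P_0$ and $P_\infty$ are taken in $H^1$. Fix $b>0$ such that $|\E(v)|<b$ whenever $\|v\|_{H^1}\le R$, and put
$$
L:=\{v\in H^1\mid\E(v)<-b\}.
$$

\begin{lemma}\label{lem-sublevel}
We have $\tilde H_j(L)=0$ for all $j\ne k_\infty-1$.
\end{lemma}
\begin{proof}
Let $\eta_tv:=e^tP_\infty v+e^{-t}(v-P_\infty v)$ be the linear flow generated by $-J_\infty$. By \eqref{key-inf},
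\begin{equation}\label{lin-flow}
\frac{d}{dt}\E(\eta_tv)\le-cR\quad\text{whenever }\|\eta_tv\|_{H^1}\ge R.
\end{equation}
Hence $\eta_t(L)\subset L$ for $t\ge0$. Since $\eta_tv\to0$ for $v\in\ker P_\infty$, the set $L$ lies in $U:=H^1\setminus\ker P_\infty$, which is homotopy equivalent to $S^{k_\infty-1}$. Also, $\|\eta_tv\|_{H^1}\ge e^t\|P_\infty v\|_{L^2}$, so by \eqref{lin-flow} every compact subset of $U$ is carried into $L$ by $\eta_t$ for large $t$.

Now let $\zeta$ be a $j$-cycle in $L$ with $j\ne k_\infty-1$. It bounds a chain $\xi$ in $U$. For large $t$ the chain $\eta_t\xi$ lies in $L$, and its boundary $\eta_t\zeta$ is homologous to $\zeta$ in $L$. So $\zeta$ bounds in $L$.
\end{proof}

For $0<s\le r$ consider the spheres
$$
S_s^-:=\{v\in\im P_0\mid\|v\|_{H^1}=s\},\qquad S_s^+:=\{v\in\ker P_0\mid\|v\|_{H^1}=s\}.
$$
We have $J_0v=\pm v$ on $S_s^\pm$. Integrating \eqref{key-0} along rays from the origin gives
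\begin{equation}\label{loc-link}
\E\le-cs^2/2\ \text{ on }S_s^-,\qquad\E\ge cs^2/2\ \text{ on }S_s^+.
\end{equation}

\begin{lemma}\label{lem-link}
Suppose that $\Phi_T(S_\ve^-)\subset L$ for some $\ve\in(0,r]$ and $T\ge0$. Then there is a compact set $W\subset H^1$ such that $\Phi_t(W)\cap S_s^+\ne\emptyset$ for all $t\ge0$ and $s\in(0,r]$.
\end{lemma}
\begin{proof}
In the closed disc of radius $\ve$ in $\im P_0$, choose a $k_0$-chain $\xi_1$ whose boundary is a cycle in $S_\ve^-$ generating $\tilde H_{k_0-1}(S_\ve^-)$. The semiflow deforms $\partial\xi_1$ within $\{\E<0\}$ into a cycle in $L$, which bounds in $L$ by Lemma~\ref{lem-sublevel} and \eqref{ranks}. Hence $\partial\xi_1=\partial\xi_2$ for a chain $\xi_2$ in $\{\E<0\}$. The cycle $\zeta:=\xi_1-\xi_2$ lies in $\{\E\le0\}$. As $H^1$ is contractible, $\zeta$ bounds a chain $\xi$ in $H^1$. Let $W$ be the support of $\xi$.

Fix $s\in(0,r]$. The space $H^1\setminus S_s^+$ is the union of the open sets
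$$
U_1:=H^1\setminus\{v\in\ker P_0\mid\|v\|_{H^1}\ge s\},\qquad U_2:=H^1\setminus\{v\in\ker P_0\mid\|v\|_{H^1}\le s\}.
$$
The chain $\xi_1$ lies in $U_1$, and $\xi_2$ lies in $U_2$ by \eqref{loc-link}. The Mayer--Vietoris boundary map therefore sends the class of $\zeta$ to the class of $\partial\xi_1$ in $U_1\cap U_2=H^1\setminus\ker P_0$. The latter class is nonzero, because $S_\ve^-$ is a retract of this set. Thus $\zeta$ does not bound in $H^1\setminus S_s^+$. Neither does $\Phi_t\zeta$, which is homologous to $\zeta$ within $\{\E\le0\}\subset H^1\setminus S_s^+$. Since $\Phi_t\zeta=\partial(\Phi_t\xi)$, the set $\Phi_t(W)$ meets $S_s^+$.
\end{proof}

\subsection{Construction of the connecting orbit}
It remains to find solutions to which Corollary~\ref{cor-conn} applies.

\begin{proof}[Proof of Theorems \ref{th-nonres} and \ref{th-res}]
Since $\Phi$ is continuous and $\Phi_t(0)=0$, there are $\ve_n\in(0,r)$ such that
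\begin{equation}\label{slow}
\|\Phi_t(v)\|_{H^1}<r\quad\text{whenever }\|v\|_{H^1}\le\ve_n\text{ and }0\le t\le n.
\end{equation}
Put $e_n:=c\ve_n^2/2$. By \eqref{gradient}, \eqref{speed} and \eqref{e-bounds}, there is $\nu>0$ such that every solution satisfies
\begin{equation}\label{drop}
\frac{d}{dt}\E(u)\le-\nu|\E(u)|\quad\text{when }\|u\|_{H^1}\le r.
\end{equation}

\emph{Case 1: for every $n$, some solution $v_n:[0,\infty)\to H^1$ starts on $S_{\ve_n}^-$ and never enters $L$.} By \eqref{loc-link}, its energy stays in $[-b,-e_n]$. In view of \eqref{drop}, its norm cannot remain below $r$ forever. Let $\tau_n$ be the first time at which $\|v_n\|_{H^1}=r$. Then $\tau_n>n$ by \eqref{slow}. Corollary~\ref{cor-conn} applies to $u_n:=v_n(\tau_n+\,\cdot\,)$ and gives the conclusion with property $(b)$.

\emph{Case 2: for some $j$, every solution starting on $S_{\ve_j}^-$ enters $L$.} This sphere is compact, and $L$ is open and positively invariant, so $\Phi_T(S_{\ve_j}^-)\subset L$ for some $T$. Let $W$ be the set from Lemma~\ref{lem-link}, and put
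$$
M:=\max\{b,\max_W\E\},\qquad t_n:=n+M/(\nu e_n).
$$
For every $n$ there is a solution $v_n:[0,\infty)\to H^1$ with $v_n(0)\in W$ and $v_n(t_n)\in S_{\ve_n}^+$. By \eqref{loc-link}, its energy on $[0,t_n]$ lies in $[e_n,M]$. If $\|v_n\|_{H^1}\le r$ held throughout $[n,t_n]$, then by \eqref{drop} the energy would fall by at least $M$ on this interval, which is impossible. As $\|v_n(t_n)\|_{H^1}<r$, there is a last time $\tau_n\in[n,t_n]$ at which $\|v_n\|_{H^1}=r$. By \eqref{slow} we have $\|v_n\|_{H^1}\le r$ on $[\tau_n,t_n+n]$. In particular, $-b\le\E(v_n)\le M$ on $[0,t_n+n]$. Corollary~\ref{cor-conn} applies to $u_n:=v_n(\tau_n+\,\cdot\,)$ and gives the conclusion with property $(a)$.
\end{proof}

\appendix
\section{Homology and examples}

\noindent{\bf Singular homology.} The groups $\tilde H_j(Y)$, $j\ge-1$, are those of the augmented singular chain complex of $Y$ with integer coefficients. Thus $\tilde H_{-1}(Y)=0$ for $Y\ne\emptyset$, and $\tilde H_{-1}(\emptyset)=\mathbb Z$. We put $S^{-1}:=\emptyset$. Chains have compact support, and we use the following facts (see \cite[Sec.~2.1, 2.2]{Hatcher}).
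\begin{enumerate}
\item[(H1)] Homotopic maps induce the same homomorphism in homology.
\item[(H2)] The group $\tilde H_j(S^k)$ is $\mathbb Z$ for $j=k$ and zero otherwise. All reduced groups of a contractible space vanish.
\item[(H3)] For open sets $U_1,U_2$, the Mayer--Vietoris homomorphism $\tilde H_j(U_1\cup U_2)\to\tilde H_{j-1}(U_1\cap U_2)$ sends the class of a cycle $\xi_1-\xi_2$, where $\xi_i$ is a chain in $U_i$, to the class of $\partial\xi_1$.
\end{enumerate}
For instance, when $k_0=0$, Lemma~\ref{lem-link} is the mountain pass geometry: one may take for $W$ a segment joining $0$ to a point of negative energy.

\medskip
\noindent{\bf Two examples.} These justify the first two corrections listed in the Introduction and are not used in the proofs. Let $N=1$, let $(q_j)$ enumerate the rationals, and put
$$
V(x):=-\sum_{j\ge1}2^{-j}|x-q_j|^{-1/2}\chi_{\{|x-q_j|<1\}}.
$$
Then $V\in L^1(\R)\subset K_1$, but $V$ is not square integrable on any interval. An integrable potential on $\R$ is a form-compact perturbation, so $\sess(-\Delta+V)=[0,\infty)$. Since $\int_\R V\,dx<0$, the test functions $e^{-s|x|}$ with small $s>0$ show that $\lambda_1:=\inf\sigma(-\Delta+V)<0$. Hence $\lambda_1$ is an eigenvalue at a distance $d>0$ from the rest of the spectrum. Both nonlinearities below are bounded, have Lipschitz constant $O(\ve)$, and tend to $\pm\ve$ as $u\to\pm\infty$. For small $\ve\in(0,d)$ and $\lambda\le\lambda_1+\ve/2$ they satisfy $(f1)$\,--\,$(f3)$ and \eqref{bound-f}, and for $\lambda=\lambda_1$ also $(LL)_+$.

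\begin{example}\label{ex-1}
Let $f(u):=\ve(u^3-u)/(1+|u|^3)$, so that $\alpha=-\ve$ and $\omega=0$. The hypotheses of Theorem~\ref{th-nonres} hold for $\lambda=\lambda_1+\ve/2$, and those of Theorem~\ref{th-res}\,$(i)$ hold for $\lambda=\lambda_1$; in both cases $k_0=0<k_\infty$. If $\bar u\in H^2(\R)$ solves $(E)_\lambda$, then $\bar u$ is continuous and $V\bar u\in L^2(\R)$. This forces $\bar u=0$.
\end{example}

\begin{example}\label{ex-2}
Let $\lambda=\lambda_1$ and $f(u):=\ve u^3/(1+|u|^3)$, so that $\alpha=0$. All hypotheses of Theorem~\ref{th-res}\,$(i)$ hold except $\lambda\notin\sigma(-\Delta+V-\alpha)$. Let $u\in H^1$ solve $(E)_\lambda$. Write $f(u)=\theta u$ with $0\le\theta\le\ve$, and $u=y+z$ with $y\in\ker A$ and $z\perp\ker A$ in $L^2$. Testing the equation with $z-y$ gives
$$
d\|z\|_{L^2}^2\le a(z,z)=\int_\R\theta(z^2-y^2)\,dx\le\ve\|z\|_{L^2}^2-\int_\R\theta y^2\,dx.
$$
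Hence $z=0$ and $\int_\R f(u)u\,dx=0$, so $u=0$. Thus $(E)_\lambda$ has no nonzero solution.
\end{example}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{AZ} H. Amann, E. Zehnder, \emph{Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980), 539--603.

\bibitem{BL} T. Bartsch, S. Li, \emph{Critical point theory for asymptotically quadratic functionals and applications to problems with resonance}, Nonlinear Anal. 28 (1997), 419--441.

\bibitem{Chang} K.-C. Chang, \emph{Solutions of asymptotically linear operator equations via Morse theory}, Comm. Pure Appl. Math. 34 (1981), 693--712.

\bibitem{CK0} A. \'Cwiszewski, P. Kokocki, \emph{Standing waves for Schr\"odinger equations with Kato--Rellich potentials}, arXiv:2305.12877.

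\bibitem{CK} A. \'Cwiszewski, P. Kokocki, \emph{Standing waves for Schr\"odinger equations with Kato class potentials and $L^\infty$-bounded nonlinearities}, arXiv:2609.03098.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{KS} W. Kryszewski, A. Szulkin, \emph{Bifurcation from infinity for an asymptotically linear Schr\"odinger equation}, arXiv:1412.1310.

\bibitem{LL} E. M. Landesman, A. C. Lazer, \emph{Nonlinear perturbations of linear elliptic boundary value problems at resonance}, J. Math. Mech. 19 (1970), 609--623.

\bibitem{LSS} D. Li, G. Shi, X. Song, \emph{Linking theorems of local semiflows on complete metric spaces}, arXiv:1312.1868.

\bibitem{LW} S. Li, M. Willem, \emph{Applications of local linking to critical point theory}, J. Math. Anal. Appl. 189 (1995), 6--32.

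\bibitem{Liu} J. Q. Liu, \emph{The Morse index of a saddle point}, Systems Sci. Math. Sci. 2 (1989), 32--39.

\bibitem{Perera} K. Perera, \emph{Homological local linking}, Abstr. Appl. Anal. 3 (1998), 181--189.

\bibitem{Prizzi} M. Prizzi, \emph{On admissibility for parabolic equations in $\R^n$}, Fund. Math. 176 (2003), 261--275.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\bibitem{Ryb} K. P. Rybakowski, \emph{The Homotopy Index and Partial Differential Equations}, Universitext, Springer, 1987.

\bibitem{Simon} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. (N.S.) 7 (1982), 447--526.

\bibitem{Stuart} C. A. Stuart, \emph{Asymptotic bifurcation and second order elliptic equations on $\R^N$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1259--1281.

\end{thebibliography}

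\end{document}
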